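\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\DTIME}{\mathrm{DTIME}}
\newcommand{\bout}{\mathrm{out}}
\newcommand{\bin}{\mathrm{in}}

\begin{document}

\title[The complexity of counting isomers]{The complexity of counting the isomers\\ of a molecular formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C30, 68Q17, Secondary: 05A15, 92E10}
\keywords{isomer, unlabelled multigraph, enumeration, Burnside's lemma, counting complexity}

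\begin{abstract}
We study the cost of counting the isomorphism classes of connected
multigraphs with a given molecular formula, the kinds of atoms being
fixed. If the valences are at most $k\ge3$ and there are $r$ primes
smaller than $k$, the classes with $n$ atoms can be counted in time
$\exp(O((\log n)^r))$. We prove that for $k\ge4$ the exponent $r$ is
optimal, unless nondeterministic machines can be simulated far faster
than by exhaustive search. Under this proviso no polynomial algorithm
exists already in valence four. Moreover, polynomial algorithms exist
in all valences if and only if every $\sP$ function can be computed in
time $2^{O(m)}$ on inputs of length $m$.
\end{abstract}

\maketitle

Let $\bd=(d_1,\dots,d_s)$ be a list of positive integers, the valences
of $s$ kinds of atoms. A \emph{molecule} with formula
$\bn=(n_1,\dots,n_s)$ is a connected loopless multigraph having $n_c$
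vertices of kind $c$, each of degree $d_c$. Let $I_\bd(\bn)$ be the
number of such molecules up to isomorphisms preserving the kinds, that
is, the number of constitutional isomers. Its computation goes back to
Cayley and motivated P\'olya's theory \cite{Polya}; see \cite{FVR} for
the history. The superposition method of Redfield and Read
\cite{Redfield,Read} expresses it through sums over partitions. It has
remained open whether there is a formula in the sense of Wilf
\cite{Wilf}, namely an algorithm which for fixed $\bd$ takes time
polynomial in the number $n$ of atoms.

We will show that the answer is positive for all lists if and only if
every $\sP$ function is computable in time $2^{O(m)}$ (Theorem
\ref{th2}). For valences at most $k$ we give an algorithm with running
time $\exp(O((\log n)^r))$, where $r$ is the number of primes below
$k$, and a conditional lower bound matching the exponent $r$ (Theorem
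\ref{th1}). In particular, polynomial algorithms for valences at most
four would put $\NTIME(m^\gamma)$ inside
$\mathrm{E}=\DTIME(2^{O(m)})$ for every $\gamma<2$. Some hypothesis is
to be expected, since by Theorem \ref{th2} an unconditional
superpolynomial bound would separate $\sP$ from polynomial time. The
proofs isolate, in Burnside's lemma, automorphisms whose cycle lengths
encode a computation.

Goldberg and Jerrum \cite{GJ} proved that a uniformly random isomer can
be \emph{sampled} in polynomial time. Pak \cite[\S1.3]{Pak} conjectured
that unlabelled regular graphs of fixed degree can be counted in
polynomial time. Exact algorithms for them appear in \cite{CX}, and
quasi-polynomial algorithms for connected unlabelled graphs of bounded
degree in \cite{JDM}. Our upper bound is of the latter type, and is
included because we need its exponent. Counting orbits is $\sP$-hard
when a permutation group is part of the input \cite{Goldberg}, but we
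know of no earlier hardness result for a fixed list of atoms. The lists
we construct are long, and we do not decide the case $\bd=(1,2,3,4)$ or
Pak's conjecture.

\section{Enumerative preliminaries}

A \emph{Gaussian variable} with mean $\mu_1$ and variance $\mu_2$,
taken in any $\Q$-algebra, is an indeterminate $p$ together with the
linear functional $\E$ defined by
$\E e^{tp}=e^{\mu_1t+\mu_2t^2/2}$. Distinct Gaussian variables are
always independent. Put $\eta_j=1$ for even $j$ and $\eta_j=0$ for odd
$j$. On series in variables $\xi_c$ and $p_1,p_2,\dots$, let $\psi_j$
be the substitution $\xi_c\mapsto\xi_c^j$, $p_i\mapsto p_{ij}$.

Suppose we are given \emph{pieces}, each having finitely many free
half-edges permuted by its automorphism group; \emph{links}, which form
a set with an involution called reversal; and \emph{caps}. Each of them
has as weight a monomial in the $\xi_c$, non-constant for pieces, and
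each weight occurs finitely often. An \emph{assembly} is a finite
collection of pieces in which every free half-edge is either capped or
joined to another one by a link. Its weight is the product of the
weights of its parts. Let $U$ be the sum over the pieces of the weight
times the cycle index of the action on the free half-edges. Let
$\mathcal L$, $\mathcal S$, $\mathcal C$ be the total weights of the
links, of the links fixed by reversal, and of the caps. The next lemma
is the superposition theorem, in the Gaussian form used in
\cite[\S8]{GK}.

\begin{lemma}\label{lem:burnside}
The isomorphism classes of assemblies have generating series
\[
  \E\exp\Big(\sum_{j\ge1}\psi_jU/j\Big),
\]
where $p_j$ has variance $j\,\psi_j\mathcal L$ and mean
$\eta_j\psi_{j/2}\mathcal S+\psi_j\mathcal C$.
\end{lemma}
\begin{proof}
Fix the number of copies of each piece. The classes are the orbits of a
product of wreath products on the ways of linking and capping the free
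half-edges. Consider those ways which are fixed by a permutation with
$m_j$ cycles of length $j$. A cycle of length $j$ is either joined to
another cycle of that length, with total weight $j\,\psi_j\mathcal L$,
or joined to itself antipodally, with total weight
$\eta_j\psi_{j/2}\mathcal S$, or capped, with total weight
$\psi_j\mathcal C$. So the fixed ways have total weight
$\prod_j\E p_j^{m_j}$. By Burnside's lemma we must apply $\E$ to the
weighted sum of the cycle indices of our groups, and this sum is
$\exp(\sum_j\psi_jU/j)$ by P\'olya's formula for wreath products.
\end{proof}

Take as pieces the single atoms, allowing valence $0$, with one link of
weight $1$ and no caps. Let $h_d$ be the cycle index of the symmetric
group $S_d$, and put $h_{d,j}=\psi_jh_d$ and
$\alpha_{d,j}=\sum_{d_c=d}\xi_c^j$. Then, with $p_j$ of mean $\eta_j$
and variance $j$,
\begin{equation}\label{eq:Z}
  Z=\E\exp\Big(\sum_{d,j}\alpha_{d,j}h_{d,j}/j\Big)
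\end{equation}
enumerates multigraphs which may be disconnected and may have loops.

An atom of kind $c$ carrying $i$ loops can be regarded as an atom of a
new kind $(c,i)$ and valence $d_c-2i$. So counting with loops reduces
to counting without loops for a longer list. We can also go back. The
series $Z^\circ$ of the loopless multigraphs is a symmetric function of
the variables of each valence, hence a series in the $\alpha_{d,j}$
independent of the list, and we have just seen that $Z$ arises from it
by $\alpha_{d,j}\mapsto\alpha_{d,j}+\alpha_{d+2,j}+\cdots$. Inverting
this substitution, and putting $h_d=0$ for $d<0$, we get
\begin{equation}\label{eq:Zo}
  Z^\circ=\E\exp\Big(\sum_{d,j}\alpha_{d,j}(h_{d,j}-h_{d-2,j})/j\Big).
\end{equation}
The logarithm of any such series is $\sum_j\psi_jC/j$, where $C$
enumerates the connected objects. As the number of variables is fixed,
one passes between the two in polynomial time.

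Let the valences be at most $k$, and let $\Lambda$ be the set of
positive integers whose prime factors are all smaller than $k$. The
positive integers are partitioned into the classes $u\Lambda$, where
$u$ has no prime factor smaller than $k$. Apart from $p_{dj}$, the
monomials of $h_{d,j}$ involve only the $p_{ij}$ with $i<d$. Hence each
monomial involves a single class, and \eqref{eq:Z} and \eqref{eq:Zo}
factor as $\prod_uZ_u$ and $\prod_uZ^\circ_u$; a constant term of index
$j$ is assigned to the class of $j$. Through the exponents of the
primes we shall view $\Lambda$ as an orthant in a lattice, as Conway
does in \cite{Conway}.

\section{On periodic potentials}

In this section and in the next two we fix $r\ge2$, the first $r$
primes $\ell_1<\dots<\ell_r$, and $k=\ell_r+1$. Then $\Lambda$ is
generated by the $\ell_i$ and contains $1,\dots,k$. We write
$e_1,\dots,e_r$ for the unit vectors of $\Z^r$ and $\N=\{0,1,\dots\}$.

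Take an indeterminate $x$ and finitely many indeterminates $y_v$ and
$z_v$. A coefficient is \emph{admissible} if it is a finite sum of
products of an algebraic number, a power of $x$ with positive rational
exponent, a monomial in the $y_v$ and a Laurent monomial in the $z_v$.
We let $\psi_j$ raise $x$ and the $y_v$ to the $j$-th power and fix the
$z_v$.

A \emph{field} $\varphi$ is a family of variables $\varphi(a)$,
$a\in\Z^r$. A \emph{potential} $V$ is a polynomial in the variables of
finitely many fields, with admissible coefficients and no constant
term. Given an integer $M\ge1$, put $J(a)=\prod_i\ell_i^{Ma_i}$ and
make $\varphi(a)$ Gaussian with mean $0$ and variance $J(a)$. For
$a\in\N^r$ let $\tau_a$ send $\varphi(a')$ to $\varphi(a+a')$ and act
on coefficients as $\psi_{J(a)}$. We define
\[
  F_M(V)=\log\E\exp\Big(\sum_{a\in\N^r}\tau_aV/J(a)\Big),
\]
a power series in a root of $x$. Our aim is to compute its coefficients
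from numbers of isomers, and we first simplify $V$.

\begin{lemma}\label{lem:copy}
Let $\lambda$ be like a potential, except that the exponent $0$ is
allowed for $x$. Write $V$ as a polynomial with admissible coefficients
in the variables of the fields and in some $\tau_a\lambda$,
$a\in\N^r$. Take a new field $\sigma$ and a new indeterminate $z$ fixed
by the $\psi_j$, and put $\beta=zx^\delta$. Let $V'$ be obtained by
replacing each $\tau_a\lambda$ with $\tau_a(\sigma(0)/\beta)$ and
adding $\beta\sigma(0)\lambda-\beta^2\lambda^2/2$. For small rational
$\delta>0$, $V'$ is a potential and $F_M(V)$ is the coefficient of
$z^0$ in $F_M(V')$.
\end{lemma}
\begin{proof}
For small $\delta$ all exponents of $x$ stay positive. A Gaussian
variable $p$ with mean $0$ and variance $J$ satisfies
$\E\,e^{(pt-t^2/2)/J}f(p)=\E f(p+t)$. Apply this to every $\sigma(a)$,
$a\in\N^r$, with $t=\tau_a(\beta\lambda)$. The added terms disappear,
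and $\tau_a(\sigma(0)/\beta)$ becomes
$\tau_a\lambda+\tau_a(\sigma(0)/\beta)$. So the coefficients of
$F_M(V')$ are polynomials in $1/z$, and setting $1/z=0$ gives $F_M(V)$.
\end{proof}

We call this operation \emph{copying} $\lambda$. When $\lambda$ has
constant coefficients the restriction $a\in\N^r$ is immaterial, because
$\lambda$ can be replaced by a translate.

Let now $q_j$, for $j\in\Lambda$, be Gaussian with mean $0$ and
variance $j$, and put $\psi_iq_j=q_{ij}$. Let $\Lambda^M$ be the set of
$M$-th powers in $\Lambda$. A function on $\Lambda$ is \emph{periodic}
if it depends only on the exponents of the $\ell_i$ modulo $M$.

\begin{lemma}\label{lem:grid}
For every potential $V$ there are $M$, a periodic function $w$ with
positive integer values and a polynomial $V^*$ such that $F_M(V)$ is
the constant term, with respect to some new indeterminates $z_v$, of
\begin{equation}\label{eq:grid}
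  \log\E\exp\Big(\sum_{J\in\Lambda^M}\psi_JV^*/J\Big),
\end{equation}
and $V^*$ is a combination with admissible coefficients of monomials
\begin{enumerate}[\rm(i)]
\item $q_\nu$ and $q_\nu^2$;
\item $q_\nu^3$ and $q_\nu^4$, where $w(\nu)>\max\{w(2\nu),w(3\nu)\}$;
\item $q_\nu q_{\ell\nu}$, where $\ell<k$ is prime and
$w(\ell\nu)>k\,w(i\nu)$ for $1\le i<\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We make finitely many copies. They depend only on which monomials are
allowed to occur, so the exponents $\delta$ can be chosen after $M$.

Copying a product of two variables in a monomial of degree at least $5$
lowers its degree, and adds only terms of degree $3$ and $4$. So assume
$\deg V\le4$. Every monomial of degree $3$ or $4$ is a rational
combination of powers of linear forms. Copy each of these forms, and
copy the new variable once more inside the power. The only terms of
degree above $2$ are now powers of single variables. We call these
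variables and their translates \emph{marked}.

Let $\Gamma$ be the graph on all the variables $\varphi(a)$,
$a\in\Z^r$, having an edge for each translate of each term of $V$ which
is a product of two distinct variables. It has finitely many orbits
under $\Z^r$, and marked vertices have degree $1$. Copying one factor
of such a term subdivides an orbit of edges. Copying two occurrences of
the same field lowers its degree by one and creates vertices of degree
$3$. So assume that all degrees are at most $3$.

Draw $\Gamma$ periodically in $\R^r$, with polygonal edges in general
position. Crossings occur only for $r=2$, and we remove them by the
linear analogue of the usual exclusive-or crossover. After subdividing,
a crossing involves two short edges $\varphi_1\varphi_3$ and
$\varphi_2\varphi_4$, whose ends have degree $2$ and lie in four orbits
used for this orbit of crossings only. Put
$\lambda=\varphi_1+\varphi_2$. In the two corresponding terms write
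$\varphi_1=\lambda-\varphi_2$ and $\varphi_2=\lambda-\varphi_1$
respectively, and copy $\lambda$ to $\sigma$. Then copy
$\sigma-\beta\varphi_2$ to $\sigma_3$ and $\sigma-\beta\varphi_1$ to
$\sigma_4$. The two edges are replaced by the path
$\varphi_4\sigma_4\varphi_1\varphi_2\sigma_3\varphi_3$ with its four
inner vertices joined to $\sigma$. This can be drawn in a small disc
without crossings, and all degrees are at most $4$.

We can therefore redraw every edge as a chain of axis-parallel segments
with rational ends. Adding detours, we arrange that each edge runs
through two parallel segments in opposite directions, and that the edge
at a marked vertex leaves it in the direction $-e_1$. Dilate by an
integer $M$ which clears the denominators, so large that the lengths of
the segments, and the distances between disjoint segments or isolated
vertices, exceed $10k$. Subdivide the edges at all lattice points, and
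identify $t\in\Z^r$ with the number $\prod_i\ell_i^{t_i}$. The variable
$\varphi(a)$ now sits at $\nu_\varphi J(a)$ for some $\nu_\varphi$, and
after a translation all variables occurring in $V$ sit in $\Lambda$.
Substituting $\varphi(a)=q_{\nu_\varphi J(a)}/\sqrt{\nu_\varphi}$ gives
$V^*$.

It remains to find $w$. Let $S$ be the set of occupied lattice points.
For every unit edge $\{j,\ell j\}$ and every $1\le i<\ell$ with
$ij\in S$, draw an arrow from $ij$ to $\ell j$. We claim that directed
paths have bounded length. Cutting each segment in the middle divides
the drawing into stars of bounded size, and there is no directed cycle
because arrows lead to larger numbers. Since arrows have length at most
$k$, an arrow between different stars lies near the middle of a
segment. This segment contains $j$, $ij$ and $\ell j$, so $i=1$ and the
arrow points in the positive direction. Thanks to the detours, a
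directed path can never run through a whole edge of the drawing, and
the claim follows.

Put $w(j)=1$ for $j\notin S$. For $j\in S$ put $w(j)=(k+1)^{1+t}$,
where $t$ is the greatest length of a directed path ending at $j$. This
function is periodic and satisfies (iii). It satisfies (ii) because
$2\nu,3\nu\notin S$ when $\nu$ is marked.
\end{proof}

\section{On the weights of the atoms}

We now obtain \eqref{eq:grid} as a limit of \eqref{eq:Z}. Let $R$ be
the ring of power series in a new variable $\eps$ whose coefficients
are Laurent polynomials, over the algebraic numbers, in roots of the
$z_v$. Call $f:\Lambda\to R$ a \emph{power sum} if
$f(j)=\sum_c\theta_c^j$ for finitely many $\theta_c\in R$, each of the
form $\zeta e^{t\eps}$ with $\zeta$ a root of unity and $t$ free of
$\eps$.

\begin{lemma}\label{lem:sums}
The power sums form a ring. If $f$ is a power sum and $\nu\in\Lambda$,
then so is the function equal to $\nu f(j/\nu)$ for $\nu\mid j$ and to
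$0$ otherwise. If $g$ is periodic with algebraic values, $\mu$ is a
Laurent monomial in the $z_v$ and $W>t\ge1$, then some power sum is
congruent to $g(j)\mu\,(j\eps)^t$ modulo $\eps^W$ for all
$j\in\Lambda$.
\end{lemma}
\begin{proof}
Sums and products are clear, and $-1=\sum_{\zeta\ne1}\zeta^j$ when
$\zeta$ runs over the roots of unity of a prime order greater than $k$.
For the second assertion replace each $\theta_c$ by its $\nu$-th roots.

By a theorem of Chevalley \cite[Th\'eor\`eme 1]{Chevalley}, there is an
integer $P$ prime to the $\ell_i$ such that every element of the group
$\langle\ell_1,\dots,\ell_r\rangle$ congruent to $1$ modulo $P$ is an
$M$-th power in that group. So $g(j)$ depends only on $j$ modulo $P$,
and it is a linear combination of functions $\zeta^j$. Thus we may take
$g$ constant. Choose algebraic numbers $c_1,\dots,c_W$ such that
$\sum_ic_i^t=t!\,g$ and the sums of their other powers of order
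$1,\dots,W$ vanish. Then $\sum_i(\exp(c_i\mu^{1/t}j\eps)-1)$ is as
required.
\end{proof}

Call a monomial \emph{anchored} if one of the $y_v$ has exponent
exactly $1$ in it. From now on, a query to $I_\bd$ about $n$ atoms is
charged time $n$ plus the length of the answer.

\begin{lemma}\label{lem:oracle}
For every potential $V$ there are $M$ and a list $\bd$ with valences at
most $k$ such that the coefficients in $F_M(V)$ of the anchored
monomials of degree at most $N$ in $x$ can be computed in time
$N^{O(1)}$ with queries to $I_\bd$.
\end{lemma}
\begin{proof}
Take $M,w,V^*$ from Lemma \ref{lem:grid}, and fix $W>k\max w$. We shall
use \emph{light} atoms, of valence $2$ or $1$, and \emph{heavy} atoms.
Let $A_j$ and $B_j$ be the sums of the $\xi_c^j$ over the light
bivalent and the light univalent kinds. Apply Lemma \ref{lem:burnside}
with the heavy atoms as pieces, the possibly empty strings of light
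bivalent atoms as links, and such strings ended by a light univalent
atom as caps. We find that the multigraphs with a heavy atom in every
component are enumerated by \eqref{eq:Z}, where now $\alpha_{d,j}$
refers to the heavy kinds only and $p_j$ has
\begin{equation}\label{eq:light}
  \text{variance }\frac{j}{1-A_j},\qquad
  \text{mean }\frac{\eta_j(1+A_{j/2})+B_j}{1-A_j}.
\end{equation}
We keep the notation $Z=\prod_uZ_u$ for this series. Since
$k\in\Lambda$, the factor $Z_u$ is made of the terms with
$j\in u\Lambda$. We now choose the atoms together with values for their
variables, and evaluate $Z_1$.

By Lemma \ref{lem:sums} we can choose light atoms, with values in $R$,
such that for $j\in\Lambda$
\[
  A_j\equiv1-(j\eps)^{2w(j)},\qquad
  B_j\equiv-\eta_j(1+A_{j/2})\pmod{\eps^W}.
\]
For $B_j$, apply the second assertion with $\nu=2$ to a power sum
congruent to $-1+(j\eps)^{2w(j)}/2$. By \eqref{eq:light}, the variable
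$\tilde q_j=(j\eps)^{w(j)}p_j$ has its mean and variance in $R$, and
modulo $\eps$ they are those of $q_j$.

Give $p_j$ the \emph{order} $w(j)$, and extend this additively to
monomials. Write a term of $V^*$ as $g\mu XQ$, where $g$ is a number,
$\mu$ a monomial in the $z_v$, $X$ a monomial in $x$ and the $y_v$, and
$Q$ a monomial in the $q_j$. According as $Q$ is $q_\nu$, $q_\nu^d$
with $2\le d\le4$, or $q_\nu q_{\ell\nu}$, put
\[
  G=h_{1,\nu},\qquad
  G=d!\Big(h_{d,\nu}-\frac{h_{1,d\nu}}{d}\Big),\qquad
  G=\ell\Big(h_{\ell+1,\nu}-\frac{h_{1,(\ell+1)\nu}}{\ell+1}\Big).
\]
Then $G$ is $Q(p)$ plus monomials of smaller order. For $d=2$ there are
no other monomials, and for $d=3,4$ we use (ii). In the last case the
other monomials have at most $k$ factors $p_{i\nu}$, all with $i<\ell$,
and we use (iii). Let $t\ge1$ be the order of $Q(p)$, and let $\kappa$
be the product of $j^{w(j)}$ over its factors $p_j$. As $w$ is
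periodic, for $J\in\Lambda^M$ we have
\begin{equation}\label{eq:lead}
  \kappa(J\eps)^t\,\psi_JG\equiv(\psi_JQ)(\tilde q)\pmod\eps,
\end{equation}
both sides being polynomials in the $\tilde q_j$ over $R$.

For each summand $g'h_{d,\nu'}$ of $g\kappa G$, take a power sum $f$
with $f(J)\equiv g'\mu(J\eps)^t$ for $J\in\Lambda^M$ and $f(J)\equiv0$
for the other $J\in\Lambda$, modulo $\eps^W$. Write the function
$\nu'f(j/\nu')$ of Lemma \ref{lem:sums} as $\sum_c\theta_c^j$, and
introduce heavy atoms of valence $d$ with values
$\xi_c=\theta_cX^{1/\nu'}$. They add
\[
  \sum_{J\in\Lambda}f(J)X^J\,\psi_Jh_{d,\nu'}/J
\]
to the exponent of $Z_1$. The errors divisible by $\eps^W$ vanish
modulo $\eps$, because all monomials have order less than $W$. By
\eqref{eq:lead} the whole exponent is congruent to
$\sum_{J\in\Lambda^M}(\psi_JV^*)(\tilde q)/J$. Hence $\log Z_1$ becomes
a series in $x$ and the $y_v$ over $R$, and at $\eps=0$ it equals
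\eqref{eq:grid}.

Finally we turn this into an algorithm. A monomial in the heavy
variables whose value has degree at most $N$ in $x$ has degree at most
$N'=O(N)$. Suppose its value is anchored. In $\log Z_u$ all exponents
of the heavy variables are multiples of $u$, while the exponents of the
$y_v$ in their values have denominators in $\Lambda$. So our monomial
occurs only for $u=1$, and it has the same coefficient in $\log Z_1$ as
in $\log Z$.

This coefficient is a polynomial of degree at most $kN'$ in the
quantities \eqref{eq:light} with $j\in\Lambda$, $j\le kN'$.
Multiplication by $\Delta=\prod_j(1-A_j)^{kN'}$, over the same $j$,
makes it a polynomial of degree $N^{O(1)}$ in the light variables. It
is therefore determined by $\log Z$ up to total degree $N^{O(1)}$,
which we get from $I_\bd$ for the list $\bd$ obtained by erasing loops.
The value of $\Delta$ is a unit times a power of $\eps$ with exponent
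$N^{O(1)}$, so it suffices to substitute the values up to that
precision. The number field and the number of variables are fixed, and
all numbers involved have $N^{O(1)}$ digits.
\end{proof}

\begin{remark}\label{rem:simple}
The lemma remains true if multiple bonds are forbidden in the
definition of $I_\bd$. Keep the same atoms, values and caps, but take
as links only the strings of at least two atoms, which never create
loops or multiple edges. The pieces are then the single heavy atoms and
the connected simple graphs made of several heavy atoms joined by
shorter strings. In \eqref{eq:light} the variance is multiplied by
$A_j^2$ and the mean is decreased by $\eta_j(1+A_{j/2})$, which changes
nothing for $\tilde q_j$ modulo $\eps$.

Sum the cycle indices of the new pieces over the kinds of their atoms.
By connectedness, all the cycle lengths in a resulting term lie in one
class $u\Lambda$, so $Z$ factors as before. A cycle of $j$ heavy atoms
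of valence $d$ contributes $\alpha_{d,j}$ times a \emph{proper} divisor
of a monomial of $h_{d,j}$, as some of its half-edges are not free. For
$j\in\Lambda$ this product vanishes modulo $\eps$: the value of
$\alpha_{d,j}$ is divisible by $\eps$, and by $\eps^t$ whenever a
monomial of $h_{d,j}$ other than $p_{dj}$ has order $t$. So the new
pieces disappear in the limit. The number of light atoms in a piece is
at most $k$ times that of the heavy ones, so the algorithm is
unchanged.
\end{remark}

\section{On the tilings of a box}

Consider tokens of finitely many colours placed at points of $\Z^r$,
and a finite set of \emph{rules}. A rule applied at $a\in\N^r$ consumes
and produces given tokens, at least one in all, at given offsets from
$a$. A finite multiset of applications is \emph{balanced} if at each
point as many tokens of each colour are produced as are consumed. It is
\emph{connected} if these can be matched so that the resulting graph on
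the applications is connected. Its \emph{profile} records, for each
rule $v$, the number $N_v$ of its applications and the sum $Y_v$ of
$J(a)$ over them.

For each colour take two fields $\varphi',\varphi''$ and put
$\varphi^\pm=(\varphi'\pm\sqrt{-1}\,\varphi'')/\sqrt2$. The only
non-zero covariances among these are
$\E\varphi^+(a)\varphi^-(a)=J(a)$. Put
\[
  V=x\sum_vy_vz_v\prod_{\text{produced}}\varphi^+(a')
  \prod_{\text{consumed}}\varphi^-(a'),
\]
where the products run over the tokens of the rule $v$ and $a'$ denotes
their offsets. By Wick's formula and the exponential formula, the
coefficient of $x^{\sum Y_v}\prod_vy_v^{Y_v}z_v^{N_v}$ in $F_M(V)$ is a
sum of positive terms, one for each connected balanced multiset with
that profile. If no application is repeated and no token is produced
twice at one point, the term is
\begin{equation}\label{eq:term}
  \prod_{\text{applications at }a}J(a)^{-1}
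  \prod_{\text{tokens produced at }a}J(a).
\end{equation}
When some $Y_v$ is $1$, Lemma \ref{lem:oracle} gives this coefficient
in time polynomial in $\sum Y_v$.

Now fix a finite set of \emph{tiles}. A tile is a cube with a colour on
each of its $2r$ faces, and with one label from a finite alphabet for
each axis. Fix also finitely many \emph{channels}. Each is attached to
an axis, and assigns to every tile two bits $\bout$ and $\bin$. An
\emph{instance} consists of words $\omega_1,\dots,\omega_r$ of a common
length $L\ge2$, and of a shift $0\le t\le L$ for each channel. A
\emph{tiling} places a tile at every lattice point $a$ of $[0,L)^r$, in
such a way that adjacent faces agree, the $i$-th label is
$\omega_i(a_i)$, and for every channel, with axis $i$ and shift $t$,
\begin{equation}\label{eq:channel}
  \bout(a)=\bin(a+te_i)\qquad(a\in\Z^r).
\end{equation}
Here the bits outside the box are $0$.

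\begin{lemma}\label{lem:tiles}
For fixed tiles and channels there is a list $\bd$ with valences at
most $k$ such that, with queries to $I_\bd$, one can decide in time
$2^{O(L)}$ whether an instance has a tiling. If there are no channels,
one can count the tilings in the same time.
\end{lemma}
\begin{proof}
We may assume that the first and last letters of the words, and no
others, are marked as such. We make each tile into a rule. Unless its
$i$-th label is a first letter, it consumes at $a$ a token recording
$i$, its lower face along $i$ and its labels for the other axes. Unless
that label is a last letter, it produces at $a+e_i$ the analogous token
for its upper face.

Call a tile a \emph{corner} if all its labels are first letters, and
\emph{$i$-axial} if this holds except possibly for the $i$-th. We
require of the profile that corners are applied once in all, with
$Y_v=1$, that is, at the origin. In a balanced multiset the $i$-axial
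tiles then form a single chain at $0,e_i,2e_i,\dots$. For every letter,
we also require that the $Y_v$ of the $i$-axial tiles having it as
$i$-th label add up to $\sum_jJ(je_i)$, over its positions $j$ in
$\omega_i$. By the uniqueness of expansions in base $\ell_i^M$, the
chain spells $\omega_i$.

A tile which is not axial has predecessors along two different axes,
and these determine all its labels. By induction on $\sum a_i$, every
tile lies in the box and has the right labels. The number of tiles is
then the same at adjacent points of the box, so it is $1$ everywhere,
and the faces agree. Without channels, the balanced multisets with the
required profiles are thus exactly the tilings. They are connected,
they have $\sum Y_v\le2^{O(L)}$, and they all give the same term
\eqref{eq:term}. Summing over the $2^{O(L)}$ possible profiles, we
count them.

For a channel with axis $i$ and shift $t$, choose another axis $i'$.
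Call the hyperplanes $a_{i'}=L$ and $a_{i'}=L+t$ the first and second
\emph{wall}. Each wall has tokens of its own, called \emph{permits}.
The corner produces an auxiliary token, which may move by any $e_j$. A
source rule consumes it and produces $r$ permits. A permit at $a$ may
be discarded, or exchanged for $2r$ permits at $a-e_j$ with $j\ne i'$.
Through $N_v$ and $Y_v$ we require that the source rule is applied
once, at the point of the wall whose other coordinates are $3L$. In a
balanced multiset every permit traces back to the source, so it lies on
the wall.

Let a tile with $\bout=1$ also produce a token $\mathsf a$, and a tile
with $\bin=1$ a token $\mathsf a'$. We add the following rules:
\begin{itemize}
\item an $\mathsf a$ or $\mathsf a'$ at $a$ becomes two such tokens at
$a+e_{i'}$;
\item an $\mathsf a$ becomes a $\mathsf b$, or an $\mathsf a'$ a
$\mathsf b'$, consuming a permit of the first wall;
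\item a $\mathsf b$ moves by $e_i+e_{i'}$, and a $\mathsf b'$ moves by
$e_{i'}$;
\item a $\mathsf b$, a $\mathsf b'$ and a permit of the second wall at
one point vanish together.
\end{itemize}
A token which passed its wall could never be removed. So in a balanced
multiset all the $\mathsf a,\mathsf a'$ are converted on the first
wall, and all the $\mathsf b,\mathsf b'$ cancel on the second. For
every line parallel to $e_{i'}$ this means that
\[
  \sum_a\bout(a)\,2^{L-a_{i'}}=\sum_a\bin(a+te_i)\,2^{L-a_{i'}},
\]
with $a$ running over the line. By the uniqueness of binary expansions
this is \eqref{eq:channel}.

Conversely, take a tiling and move the tokens as described. Along a
spanning tree of the part of a wall inside $[0,3L]^r$, we can bring
$r2^j$ permits to each point $j$ steps away from the source, spend
$2^j$ on each of its at most $r-1$ children, and keep $2^j$. The points
which need permits have $j>2L$ and need fewer than $2^{L+2}$.
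Discarding the surplus, we get a balanced multiset with
$\sum Y_v\le2^{O(L)}$. It is connected, since every application traces
back to the corner. So a tiling exists if and only if one of $2^{O(L)}$
computable coefficients is positive.
\end{proof}

\section{The complexity of the number of isomers}

We begin with the upper bound. Let the valences be at most $k\ge3$, and
let $r$ be the number of primes smaller than $k$. It suffices to
compute each $Z^\circ_u$, $u\le kn$, up to degree $n$. Multiply the
exponentials of its terms in \eqref{eq:Zo} in order of increasing $j$.
Once the terms with $j\le j_0$ have been used, the $p_i$ with
$i\le j_0$ will not occur again, and we apply $\E$ to them. The
surviving variables have $i\in u\Lambda$ and $j_0<i\le kj_0$. There are
$O((\log n)^{r-1})$ of them, because the exponents of the odd primes
leave $O(1)$ choices for that of $2$. Their degrees are at most $kn$.
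So at all times we hold a polynomial with $\exp(O((\log n)^r))$ terms,
whose coefficients have $n^{O(1)}$ digits.

For the lower bound let $r\ge2$ and $1\le\gamma<r$. Take a
nondeterministic multitape Turing machine, with one-sided tapes,
running in time $O(m^\gamma)$ on inputs of length $m$. We shall express
acceptance, for large $m$, as the existence of a tiling with $L=O(m)$.
Fix an integer $H\ge8$ with $r-8/H>\gamma$, and let $b$ be the least
integer with $L=b^H\ge2m+2$. Cut the box into blocks of size
$b^2\times b^6\times1\times\dots\times1$. The coordinates
$g_1,\dots,g_r$ of a block have altogether $D=rH-8$ digits in base $b$,
so we may regard the $T=b^D=L^{r-8/H}$ blocks as the vertices of the
grid $[0,b)^D$.

Let $\omega_i(a_i)$ tell which digits of $a_i$ are $0$ and which are
$b-1$, and let $\omega_1$ also carry the input followed by an end
marker. By the usual encoding of computations as tilings (see
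\cite{Boas}), we can force each block to display an accepting run of a
fixed nondeterministic one-tape machine with space $b^2$ and time
$b^6$. We call it a \emph{processor}. For each of the $D$ digits we use
a channel whose shift is the place value of that digit. Its bits form
two tracks of the initial tape, and are $0$ in the other rows and on
the sides where the grid has no neighbour. By \eqref{eq:channel}, any
two processors adjacent in the grid share a guessed string of $b^2$
bits. Each processor guesses $b$ and its own digits, and checks them
against its labels and its neighbours.

Suppose that every processor makes $O(1)$ \emph{offers} and
\emph{requests}, each a record of $O(\log b)$ bits. The grid can verify
that the multiset of all offers equals that of all requests. Indeed,
let the shared strings list the records sent each way, and let each
processor check that its offers and incoming records equal its requests
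and outgoing records. Summing over the grid shows that this is sound.
Conversely, a matching of offers with requests splits into $O(1)$
partial permutations of the grid. Every permutation of $[0,b)^D$ is a
product of $2D-1$ permutations which each change only one fixed
coordinate, by K\"onig's edge-colouring theorem and induction on $D$
(see \cite{BA}). So $O(b)$ records per edge suffice, and for large $b$
the checks fit in the space and time allowed.

Number the processors by $0\le t<T$, with $g_2$ varying fastest and
then $g_1$. A processor with $g_2<b^2$ and $g_3=\dots=g_r=0$ reads from
its labels the input letter in position $b^2g_1+g_2$, if there is one.
The letters and the end marker thus appear in order among the numbers
$t\le T/2+b^2$. We modify the given machine so that at step $t$ it
copies the letter of processor $t$, starts its computation after the
end marker, and idles once it accepts. By the choice of $H$, $T$ steps
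suffice.

Processor $t$ guesses step $t$ and checks that it is a legal
transition. It requests the record of the state and head positions at
time $t$, and offers that of time $t+1$; at the two ends it checks
instead the initial condition and acceptance. The tapes are checked
with time stamps, as in \cite{BEGKN}. For each tape, if step $t$ reads
the symbol $\varsigma$ and writes $\varsigma'$ in cell $j$, the
processor offers $(j,t,\varsigma')$ and requests some
$(j,t',\varsigma)$ with $t'<t$. In addition, processor $j$ offers
$(j,-1,\text{blank})$ and requests one arbitrary record of cell $j$. If
offers and requests agree, then the first visit to a cell takes the
blank record, and by induction every later visit takes the record of
the preceding one. Hence a tiling exists exactly when the machine
accepts.

Since $\ell_r+1\le k$, Lemma \ref{lem:tiles} applies, and we have
proved

\begin{theo}\label{th1}
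Let $k\ge3$, and let $r$ be the number of primes smaller than $k$.
\begin{enumerate}[\rm(a)]
\item For every list $\bd$ with valences at most $k$, the number
$I_\bd(\bn)$ of isomers with $n$ atoms can be computed in time
$\exp(O((\log n)^r))$.
\item Let $k\ge4$ and $1\le\gamma<r$. For every language in
$\NTIME(m^\gamma)$ there is a list $\bd$ with valences at most $k$ such
that the language can be decided in time $2^{O(m)}$ from the values of
$I_\bd$ on formulas with $2^{O(m)}$ atoms.
\end{enumerate}
Consequently, if {\rm(a)} holds with an exponent $1\le\rho<r$ in place
of $r$, then
\[
  \NTIME(m^\gamma)\subseteq\DTIME\big(2^{O(m^\rho)}\big)
  \qquad\text{for all }\gamma<r.
\]
\end{theo}

\begin{remark}
For $k=3$ we have $r=1$, and the algorithm is polynomial. For $k=4$ it
takes time $n^{O(\log n)}$. If some language in $\NTIME(m^\gamma)$ with
$\gamma<2$ lies outside $\mathrm E$, then there is a list with valences
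at most $4$ whose isomers cannot be counted in polynomial time,
although they can be sampled in polynomial time by \cite{GJ}.
\end{remark}

When the valence may depend on the problem, no channels are needed and
we can count. Let $f\in\sP$. It counts the accepting runs of a one-tape
machine which halts in fewer than $L^c$ steps, for $L=m+2$ and some
constant $c$. If the machine idles after accepting, these runs are in
bijection with the tilings of an $L^c\times L^c$ square with marked
borders and the input in the first row: a tile records a cell of the
tableau and the transition chosen there.

Take $r=2c$, and order $[0,L)^c$ as in the reflected Gray code. Thus
each step moves the first coordinate that can move, a coordinate going
up or down according as the sum of the later ones is even or odd. This
path begins along the first axis, and the directions of the next and of
the previous point depend only on the parities of the coordinates and
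on which of them are $0$ or $L-1$. We put these data in the words
$\omega_i$, and the input in $\omega_1$. The product of two such paths
folds the square onto $[0,L)^r$, and we give a blank colour to the
unused faces. The instance has exactly $f$ tilings. By Lemma
\ref{lem:tiles}, a polynomial algorithm for a suitable $I_\bd$ computes
$f$ in time $2^{O(m)}$.

Conversely, assume that all $\sP$ functions are computable in time
$2^{O(m)}$, and fix a list with valences at most $k$. Up to degree $n$,
the exponent of $Z_u^\circ$ has only $(\log n)^{O(1)}$ terms. Expand
their exponentials, and use
\[
  \E p_j^t=\sum_{0\le2i\le t}\frac{t!}{i!\,(t-2i)!}
  \Big(\frac j2\Big)^i\eta_j^{\,t-2i}.
\]
The coefficient of $\xi^\bn$ in $Z_u^\circ$ becomes a sum indexed by
strings of $(\log n)^{O(1)}$ bits. Each summand is a product of
$(\log n)^{O(1)}$ factorials, inverses of factorials, and powers of
fractions with $O(\log n)$ digits. Group the summands according to the
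totals $t_1$ and $t_2$ of the arguments of the factorials in the
numerator and in the denominator; both are at most $(k+1)n$. After
taking out $t_1!/t_2!$, the factorials combine into binomial
coefficients and their inverses.

Let $P>(k+1)n+1$ be prime. For $0\le i\le t\le(k+1)n$ we have in
$\mathbb F_P$
\[
  \binom ti=-\sum_{\theta\in\mathbb F_P^\times}\theta^{-i}(1+\theta)^t,
  \qquad
  \binom ti^{-1}=(t+1)\sum_{j=0}^{t-i}\frac{(-1)^j}{i+j+1}\binom{t-i}j,
\]
the second identity coming from the beta integral. So for
$P\le n^{O(1)}$ each group is, modulo $P$, a sum over strings of
$(\log n)^{O(1)}$ bits of residues computable in time
$(\log n)^{O(1)}$. The sum of their least non-negative representatives
is a $\sP$ function of $(\bn,u,t_1,t_2,P)$ written in binary. This
input has $O(\log n)$ bits, so by assumption the sum can be found in
time $n^{O(1)}$. Finally, our coefficient times $(k!\,n!)^{n+1}$ is an
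integer with $n^{O(1)}$ digits, and the Chinese remainder theorem
recovers it from $n^{O(1)}$ such primes. This proves

\begin{theo}\label{th2}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every list $\bd$, the number of isomers $I_\bd(\bn)$ can be
computed in time polynomial in the number of atoms.
\item Every function in $\sP$ can be computed in time $2^{O(m)}$ on
inputs of length $m$.
\end{enumerate}
In particular, {\rm(a)} implies $\mathrm{NP}\subseteq\mathrm E$.
\end{theo}

\begin{remark}
By Remark \ref{rem:simple}, Theorem \ref{th1}(b) and the implication
from (a) to (b) in Theorem \ref{th2} also hold when only simple graphs
are counted. Thus the extension of Pak's conjecture from one kind of
vertex to finitely many kinds is false, unless
$\mathrm{NP}\subseteq\mathrm E$.
\end{remark}

\end{document}
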